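\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

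\title{A functional limit theorem for a tracer in a compressible\\ fractional Ornstein--Uhlenbeck flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an almost sure invariance principle, with non-degenerate covariance, for a diffusing particle in a random velocity field with long range dependence in time. The field is a bounded function of a Gaussian moving average, in any dimension. It need not be incompressible, small or Markovian, and it may have mean zero. The theorem covers fractional Ornstein--Uhlenbeck fields with Hurst parameter $H<\frac23$, whose time correlations are not integrable once $H>\frac12$. The main tool is deterministic. For bounded drifts, the law of a diffusion at time $T$ is Lipschitz in total variation with respect to an $L^3$-type norm of the drift, uniformly in $T$. Girsanov's theorem alone requires square integrability in time.
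\end{abstract}

{\scriptsize {\it keywords:} passive tracer, compressible flow, fractional noise, long range dependence, dynamic random environment, quenched invariance principle, homogenization}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $y$ be a stationary Gaussian field on $\R\times\R^d$ and let $G$ be a bounded function. This article concerns the long time behaviour of the passive tracer
\begin{equation}\label{eq:tracer}
dX_t=V(t,X_t)\,dt+dB_t,\qquad V(t,x)=G(y(t,x)),\qquad X_0=0,
\end{equation}
where $B$ is a Brownian motion independent of $y$. In the model case, $t\mapsto y(t,x)$ is a stationary fractional Ornstein--Uhlenbeck (fOU) process with Hurst parameter $H$. Its correlations decay like $t^{2H-2}$ \cite{CKM}, and for $H>\frac12$ they are not integrable.

Gehringer and Li \cite{GL1} described what an observer at rest sees in such a field. Time integrals of functions of an fOU process converge, after rescaling, to Wiener or Hermite processes, according to $H$ and the Hermite rank. They went on to derive effective equations for particles driven by vector fields $f(x)G(y_{t/\epsilon})$, not necessarily incompressible \cite{GL1,GL2}. In those models the particle reads the same noise wherever it goes, and the memory of the noise passes to the limit. In the passive tracer problem the noise also varies in space, so the particle selects the values that it reads. The question is then whether the memory survives.

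For incompressible fields there is a developed theory, for which we refer to the book \cite{KLO}. Central limit theorems were obtained in \cite{KP,LOY,FK99,FK02,Cho}, among others, and recent results on superdiffusion include \cite{FW,ABK}. These works rely on the fact that the law of the field seen from the particle does not change with time.

For compressible fields this fact is lost. The particle is attracted to sinks, the environment around it is biased, and no invariant measure is known in advance. Long memory makes matters worse because the sinks persist. The available results come largely from the parallel theory of random walks in dynamic random environments, and they are of three kinds.
\begin{itemize}
\item The environment forgets quickly. It is independent in time in \cite{RS} and exponentially mixing in \cite{DKL}. Redig and V\"ollering \cite{RV} allow polynomial rates, which must be at least integrable. In dimension one, \cite{BHT} proves a law of large numbers under polynomial decoupling with a large exponent.
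\item The disorder is small, as in the renormalisation analysis of slowly mixing environments by Bricmont and Kupiainen \cite{BK}.
\item The particle moves at a non-zero speed relative to the environment and leaves it behind, see for example \cite{KK,HKT}.
\end{itemize}
We prove an invariance principle without any of these three hypotheses. To our knowledge it is the first for general compressible flows with non-integrable time correlations.

\subsection*{Main results}

Let $W$ be an $\R^{d'}$-valued white noise on $\R\times\R^d$. Let $K$ be a square integrable kernel with values in the $d'\times d'$ matrices, vanishing for $t<0$, and set
\[
y(t,x)=\int K(t-s,x-z)\,W(ds,dz).
\]
We write $\bP$ and $\bE$ for the law of $X$ when $W$ is frozen, $\PP$ and $\E$ for the joint law of $(W,X)$, and $\|\cdot\|_p$ for the norm of $L^p(\PP)$.

For $n\in\Z$ and $z\in\Z^d$ put $Q_z=z+[0,1)^d$ and $Q_{n,z}=[n,n+1)\times Q_z$. For an array $c=(c_{n,z})$, let $\|c\|_{a,b}$ be the $\ell^a$ norm in $n$ of the $\ell^b$ norm in $z$. A pair $(a,b)$ is \emph{admissible} if
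\[
\frac2a+\frac1b=1,\qquad 2<a\le3 .
\]
The main example is $a=b=3$.

\begin{assumption}\label{ass}
The function $G:\R^{d'}\to\R^d$ is $C^1$, and $G$ and $G'$ are bounded. There are $\gamma>0$ and an admissible pair $(a,b)$ such that $k_{n,z}=\|K\|_{L^2(Q_{n,z})}$ satisfies
\[
\|k\,\one_{n\ge r}\|_{\hat a,\hat b}\le C(1+r)^{-\gamma}\quad\text{for all }r\ge0,\qquad\text{where}\quad \frac1{\hat a}=\frac12+\frac1a,\quad\frac1{\hat b}=\frac12+\frac1b .
\]
\end{assumption}

For $a=b=3$ this asks that $k\in\ell^{6/5}$, with a polynomial tail in time.

\begin{mainthm}\label{thmA}
Let $d\ge1$ and suppose that Assumption \ref{ass} holds. There are a deterministic vector $v$, a deterministic positive definite matrix $\Sigma$ and a number $\eta>0$ with the following properties.
\begin{enumerate}
\item For almost every realisation of $W$, the law under $\bP$ of
\[
X^\epsilon_t=\sqrt\epsilon\,\big(X_{t/\epsilon}-vt/\epsilon\big)
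\]
converges weakly, as $\epsilon\to0$, to that of a Brownian motion with covariance $\Sigma$. The convergence holds in $C^\alpha([0,T],\R^d)$ for every $\alpha<\frac12$ and $T>0$.
\item For all integers $n\ge1$ and all $p<\infty$,
\[
|\E X_n-vn|\le Cn^{\frac12-\eta},\qquad |\Cov(X_n)-n\Sigma|\le Cn^{1-\eta},\qquad \|X_n-vn\|_p\le C_p\sqrt n .
\]
\end{enumerate}
\end{mainthm}

The proof also shows that the environment seen from the particle reaches a statistical equilibrium at a polynomial rate, see Proposition \ref{prop:mixing}. Our application is to the fOU field. Let $\hat g$ be the moving average kernel of the stationary fOU process, recalled in \eqref{eq:ghat}.

\begin{mainthm}\label{thmB}
Let $G$ be as in Assumption \ref{ass}. Let $K(t,x)=\hat g(t)\phi(x)$, where $|\phi(x)|\le C(1+|x|)^{-(d+\beta)/2}$, and suppose that
\begin{equation}\label{eq:range}
0<H<\tfrac23,\qquad \beta>\max\{0,\,2d(2H-1)\}.
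\end{equation}
Then the conclusions of Theorem \ref{thmA} hold. Moreover, let $f$ be bounded and continuous, and let $\vartheta^\epsilon$ be the Feynman--Kac solution on $[0,1]\times\R^d$ of
\[
\partial_t\vartheta^\epsilon+\tfrac12\Delta\vartheta^\epsilon+\frac1{\sqrt\epsilon}\Big(V\Big(\frac t\epsilon,\frac x{\sqrt\epsilon}+\frac{vt}\epsilon\Big)-v\Big)\cdot\nabla\vartheta^\epsilon=0,\qquad\vartheta^\epsilon(1,\cdot)=f .
\]
Then $\vartheta^\epsilon(t,x)\to\bar\vartheta(t,x)$ in $L^p(\PP)$ for all $(t,x)$ and $p<\infty$, where $\bar\vartheta$ is the bounded solution of $\partial_t\bar\vartheta+\frac12\operatorname{tr}(\Sigma\nabla^2\bar\vartheta)=0$ with $\bar\vartheta(1,\cdot)=f$.
\end{mainthm}

Suppose that $d'=1$, that $H\in(\frac12,\frac23)$ and that $G$ has Hermite rank one. By \cite{GL1}, the centred integral of $V(\cdot,0)$ over $[0,t]$ is of order $t^H$ and rescales to a fractional Brownian motion. Theorem \ref{thmB} says that the particle nevertheless fluctuates on the scale $\sqrt t$ and has a Brownian limit, however strong the flow.

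\begin{remark}
Any positive molecular diffusivity can be reduced to that of \eqref{eq:tracer} by a dilation of space. We do not treat zero diffusivity, unbounded $G$, or $H\ge\frac23$. Heuristically, diffusive behaviour is expected when the covariance of $V$ is integrable along a Brownian path, that is, when $\min(\beta,d)>4H-2$. For $d=1$ and $\frac12\le H<\frac23$ this is exactly \eqref{eq:range}. For $d\ge2$ we do not expect \eqref{eq:range} to be optimal.
\end{remark}

The proof rests on the following estimate, which involves no random environment and may be useful elsewhere. For a function $g$ on $\R\times\R^d$ let $g^*_{n,z}$ be the essential supremum of $|g|$ on $Q_{n,z}$.

\medskip
\noindent{\bf Proposition \ref{prop:stability}.} {\it Let $V$ and $V'$ be Borel drifts bounded by $\mathsf v$, and let $X$ and $X'$ be the corresponding diffusions with the same initial law. For every admissible $(a,b)$, every integer $T\ge0$ and every bounded measurable $f$,
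\[
|\bE f(X_T)-\bE f(X'_T)|\le C(d,\mathsf v)\,\|f\|_\infty\,\|(V-V')^*\|_{a,b}.
\]}

This explains the number $\frac23$. Noise older than $T$ leaves at each site a residual drift of size $T^{H-1}$, which lasts for a time of order $T$. Its Girsanov cost $T^{2H-1}$ diverges for $H>\frac12$, while its $\ell^3$ norm $T^{H-2/3}$ tends to zero for $H<\frac23$. The path of the particle may therefore detect the distant past, but its endpoint cannot.

The new ingredient in Proposition \ref{prop:stability} is a bound obtained by running two independent copies of the diffusion. It is a discrete relative of Tanaka's formula, and resembles the interaction Morawetz estimates of \cite{CKSTT}. Several other steps adapt known ideas. Combining a Doeblin condition with a fading influence of the past follows the strategy of Hairer \cite{Hai} for equations driven by fractional noise. The dyadic martingale decomposition is in the style of \cite{MW,PU}. The passage from averaged to almost sure convergence through concentration goes back to \cite{BS}.

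\section{Preliminaries}

Constants $C$ and $c$ depend only on $d$, $G$ and $K$, and $C_p$ may also depend on $p$. Exponents such as $\delta$ and $\eta$ never depend on $p$. Since $L^p$ norms increase with $p$, it is enough to prove bounds of the form $\|\cdot\|_p\le C_p(\cdots)$ for large $p$. The conjugate exponents of $a$ and $b$ are $a'$ and $b'$.

\subsection{The noise and the environment seen from the particle}

We fix a jointly measurable version of $y$. Since $V$ is bounded, Girsanov's theorem gives a unique weak solution of \eqref{eq:tracer} for frozen $W$. Let $\W_t$ be generated by $W$ up to time $t$, and let $\F_t=\W_t\vee\sigma(X_s:s\le t)$. Because $K$ vanishes for negative times, the noise after time $t$ is independent of $\F_t$.

For a functional $\Phi$ of $W$, we denote by $\Phi(t,x)$ the same functional of the noise recentred at $(t,x)$. For integers $n\ge0$ set
\[
\cP^n\Phi=\E\big[\Phi(n,X_n)\,\big|\,\W_0\big].
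\]
The Markov property of $X$ under $\bP$ and the stationarity of $W$ give
\begin{equation}\label{eq:markov}
\E\big[\Phi(n+N,X_{n+N})\,\big|\,\F_n\big]=(\cP^N\Phi)(n,X_n),\qquad \cP^{n+N}=\cP^n\cP^N .
\end{equation}

Let $\Phi^{[r]}$ be the conditional expectation of $\Phi$ given the noise after time $-r$. We use Gaussian concentration in the following form, see \cite{Bog}. Suppose that $\Phi$ is bounded and that, for each $h\in L^2$ supported in $\{t\le-r\}$, we have $|\Phi(W+h)-\Phi(W)|\le\ell\|h\|_{L^2}$ almost surely. Then
\begin{equation}\label{eq:conc}
\|\Phi-\Phi^{[r]}\|_p\le C\sqrt p\,\ell,\qquad p\ge2 .
\end{equation}
This follows from the finite dimensional inequality by conditioning and martingale convergence.

We also use two martingale inequalities. The first is Burkholder's bound $\|\sum d_i\|_p\le C_p(\sum\|d_i\|_p^2)^{1/2}$ for martingale differences and $p\ge2$. The second \cite{BDG} states that, for any filtration $(\mathcal G_n)$ and any $\xi_n\ge0$,
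\begin{equation}\label{eq:dualdoob}
\Big\|\sum_n\E[\xi_n|\mathcal G_n]\Big\|_p\le p\,\Big\|\sum_n\xi_n\Big\|_p,\qquad p\ge1,
\end{equation}
and likewise with integrals in place of sums.

\begin{lemma}\label{lem:young}
For an integer $\tau\ge0$ let $K_\tau=K\one_{t\ge\tau}$. For all $h\in L^2(\R^{1+d},\R^{d'})$,
\[
\|(K_\tau*h)^*\|_{a,b}\le C(1+\tau)^{-\gamma}\|h\|_{L^2},\qquad \|((K-K_\tau)*h)^*\|_{2,b}\le C\tau\|h\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality on each cell. It bounds $(K_\tau*h)^*$ by the discrete convolution of the array $(\|h\|_{L^2(Q_{n,z})})$ with a sum of $2^{1+d}$ translates of $k\one_{n\ge\tau}$. Young's inequality in each variable gives the first bound. The second is proved in the same way, using $\|k\one_{n<\tau}\|_{1,\hat b}\le\tau\|k\|_{\hat a,\hat b}$.
\end{proof}

\subsection{Diffusions with bounded drift}

The following bounds are classical, and sharp versions are in \cite{QZ}.

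\begin{lemma}\label{lem:density}
Let $q$ be the transition density of a diffusion with unit noise and a Borel drift $V$ bounded by $\mathsf v$. With constants depending only on $d$ and $\mathsf v$,
\begin{align}
e^{-\Lambda(1+|u|)}&\le e^{|u|^2/2}\,q(n,x;n+1,x+u)\le e^{\Lambda(1+|u|)},\label{eq:twosided}\\
q(n,x;n+r,x+u)&\le Ce^{-|u|/r}\qquad\text{for all integers }r\ge1.\label{eq:envelope}
\end{align}
Moreover, for each $r\ge1$ there is $c_r>0$ such that $q(0,0;r,\cdot)\ge c_r$ on $Q_0$.
\end{lemma}

\begin{proof}
Take $n=0$ and $x=0$, and let $Z$ be a Brownian motion. By Girsanov's theorem, the ratio of $q(0,0;1,u)$ to the standard Gaussian density is the conditional expectation of $\exp(\int_0^1V\cdot dZ-\frac12\int_0^1|V|^2dt)$ given $Z_1=u$. Under this conditioning,
\[
dZ=u\,dt+d\tilde B-\frac{\zeta_t}{1-t}\,dt,
\]
where $\tilde B$ is a Brownian motion and $\zeta$ is a standard bridge. The exponent thus differs from $\int V\cdot d\tilde B-\frac12\int|V|^2dt$ by at most $\mathsf v(|u|+\xi)$, where $\xi=\int_0^1|\zeta_t|(1-t)^{-1}dt$ has Gaussian tails. The Cauchy--Schwarz inequality gives the upper bound in \eqref{eq:twosided}, and Jensen's inequality gives the lower bound.

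The upper bound, applied to the last step, yields $q(0,0;r,u)\le C\,\bE e^{-|u-X_{r-1}|/r}$. Since $\bE e^{|X_{r-1}|/r}\le C$, we obtain \eqref{eq:envelope}. The final claim follows by using the lower bound $r$ times inside $Q_0$.
\end{proof}

In particular, \eqref{eq:envelope} and stationarity give the crude estimate
\begin{equation}\label{eq:crude}
\E|\Phi(n,X_n)|^p\le C(1+n)^d\,\E|\Phi|^p .
\end{equation}

\section{Applications}

We deduce Theorem \ref{thmB} from Theorem \ref{thmA}.

\subsection{The fractional Ornstein--Uhlenbeck field}

The Mandelbrot--Van Ness representation and an integration by parts show that the stationary fOU process is a causal moving average of white noise, with kernel
\begin{equation}\label{eq:ghat}
\hat g(t)=c_H\Big(t^{H-\frac12}-\int_0^te^{u-t}u^{H-\frac12}\,du\Big),\qquad t>0 .
\end{equation}
For $H>\frac12$ this is the kernel used in \cite[Section 4.1]{GL1}. The function $\hat g$ is square integrable near $0$. Writing the bracket as $e^{-t}t^{H-1/2}+\int_0^te^{u-t}(t^{H-1/2}-u^{H-1/2})\,du$, we see that $|\hat g(t)|\le Ct^{H-3/2}$ for $t\ge1$. Therefore
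\[
k_{n,z}\le C(1+n)^{H-\frac32}(1+|z|)^{-\frac{d+\beta}2}.
\]
It follows that Assumption \ref{ass} holds, with $\gamma=1-H-\frac1a$, as soon as $\frac1a<1-H$ and $\frac1b<\frac\beta{2d}$. Since $\frac1b=1-\frac2a$, we need a number $\frac1a\in[\frac13,\frac12)$ such that
\[
\frac12-\frac\beta{4d}<\frac1a<1-H .
\]
Condition \eqref{eq:range} guarantees that there is one. This proves the first assertion of Theorem \ref{thmB}.

\subsection{Homogenization of the passive scalar}

The equation for $\vartheta^\epsilon$ is the backward Kolmogorov equation of $X^\epsilon$. By the stationarity of $V$, the random variable $\vartheta^\epsilon(t,x)$ has the law of $\bE f(x+X^\epsilon_{1-t})$. By Theorem \ref{thmA}, the latter converges almost surely to the constant $\bar\vartheta(t,x)$. It is bounded by $\|f\|_\infty$, so the convergence holds in every $L^p$. This completes the proof of Theorem \ref{thmB}. The argument applies to every field satisfying Assumption \ref{ass}.

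\section{Proof of Theorem \ref{thmA}}

We first show that the environment seen from the particle loses its memory at a polynomial rate. From this we derive moment bounds, and then the concentration of averages under $\bP$. The results of the Appendix, which depend only on Lemma \ref{lem:density}, are used throughout. All times are integers unless stated otherwise, and $p_0=\max(2,2d/\gamma)$.

\subsection{Preliminary lemmas}

\begin{definition}
A functional $\Phi$ of $W$ is \emph{$L$-regular} if $|\Phi|\le L$ and if, for each $r\ge0$ and each $h\in L^2$ supported in $\{t\le-r\}$,
\[
|\Phi(W+h)-\Phi(W)|\le L(1+r)^{-\gamma}\|h\|_{L^2}\qquad\text{almost surely.}
\]
\end{definition}

The velocity $V(0,0)$ is one example. The next lemma provides the ones we need.

\begin{lemma}\label{lem:regular}
\begin{enumerate}
\item Let $0\le n\le T$, and let $f$ be a function on $\R^d$ with $|f|\le1$, which may depend on the noise after time $0$. Then $\Phi=\bE[f(X_T)\,|\,X_n=x]$ satisfies
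\[
|\Phi(W+h)-\Phi(W)|\le C(1+n+r)^{-\gamma}\|h\|_{L^2}
\]
whenever $h$ is supported in $\{t\le-r\}$ and $r\ge0$.
\item If $\Phi$ is $L$-regular, then $\cP^n\Phi$ is $CL$-regular, with $C$ independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shift by $h$ does not affect $f$. After time $n$ it changes the drift by at most $C|K_{n+r}*h|$. So the first claim follows from Proposition \ref{prop:stability} and Lemma \ref{lem:young}.

For the second, note that $\cP^n\Phi$ is the conditional expectation of $\int q(0,0;n,x)\Phi(n,x)\,dx$ given $\W_0$. As before, the shift changes $q(0,0;n,\cdot)$ by at most $C(1+r)^{-\gamma}\|h\|_{L^2}$ in $L^1$. It changes $\Phi(n,x)$ by at most $L(1+n+r)^{-\gamma}\|h\|_{L^2}$.
\end{proof}

We now control the bias of the environment around the particle, uniformly in time. The point is that the particle has had only a short time in which to react to recent noise.

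\begin{lemma}\label{lem:bias}
Let $n\ge0$ and $r\ge1$.
\begin{enumerate}
\item If $\Phi$ depends only on the noise after time $-r$, then $\E|\Phi(n,X_n)|^p\le Cr^d\,\E|\Phi|^p$. If $n\ge r$, the same bound holds for $\E[|\Phi(n,X_n)|^p\,|\,\F_{n-r}]$.
\item If $\Phi$ is $L$-regular and $p\ge p_0$, then
\begin{align}
\|(\Phi-\Phi^{[r]})(n,X_n)\|_p&\le C\sqrt p\,L\,r^{-\gamma/2},\label{eq:bias1}\\
\|\Phi(n,X_n)\|_p&\le Cr^{d/p}\|\Phi\|_p+C\sqrt p\,L\,r^{-\gamma/2}.\label{eq:bias2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
For $n<r$ the first claim is \eqref{eq:crude}. For $n\ge r$, \eqref{eq:envelope} bounds the conditional expectation by
\[
C\int e^{-|x-X_{n-r}|/r}\,\E\big[|\Phi(n,x)|^p\,\big|\,\F_{n-r}\big]\,dx,
\]
and $\Phi(n,x)$ is independent of $\F_{n-r}$.

For the second claim, write $\Phi-\Phi^{[r]}$ as the sum of the terms $\Phi^{[2t]}-\Phi^{[t]}$ over $t=r,2r,4r,\dots$. By \eqref{eq:crude}, the series still converges in $L^p$ after evaluation at $(n,X_n)$. By \eqref{eq:conc} and the first claim, the term with index $t$ contributes at most $Ct^{d/p}\sqrt p\,Lt^{-\gamma}\le C\sqrt p\,Lt^{-\gamma/2}$. Summing gives \eqref{eq:bias1}. Applying the first claim to $\Phi^{[r]}$ then gives \eqref{eq:bias2}.
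\end{proof}

The next lemma is a Doeblin estimate. Its contraction factor does not deteriorate when the functional looks further into the past.

\begin{lemma}\label{lem:doeblin}
There are $c>0$ and $s_0$ such that the following holds for every power of two $s\ge s_0$. Let $\Psi$ depend only on the noise in the time interval $(-s,0]$, and take values in an interval $I$ of length at most $2$. Then there is a deterministic interval $I'\subset I$ with $|I'|\le(1-c)|I|$ such that
\[
\|\dist(\cP^{2s}\Psi,I')\|_p\le C\sqrt p\,s^{-\gamma/2}\qquad\text{for all }p\ge p_0 .
\]
\end{lemma}

\begin{proof}
By an affine change we may take $I=[0,1]$. Let $r\le s$ be a power of two, to be fixed below, and set
\[
A=\E\Big[\int_{Q_0}\bE\big[\Psi(s,X_s)\,\big|\,X_r=x\big]\,dx\;\Big|\;\W_0\Big].
\]
Replacing $\Psi$ by $1-\Psi$ replaces $A$ by $1-A$, so we may assume that $\E A\ge\frac12$. By the last claim of Lemma \ref{lem:density}, $\cP^s\Psi\ge c_rA$, and therefore
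\begin{equation}\label{eq:minor}
\cP^{2s}\Psi\ge c_r\,\cP^sA .
\end{equation}

The function $\Psi(s,\cdot)$ depends only on the noise after time $0$, so Lemma \ref{lem:regular}(1) applies with $n=r$. It shows that $A$ is $C$-regular. Together with \eqref{eq:conc}, it also gives
\[
\|A-A^{[t]}\|_{p_0}\le C(r+t)^{-\gamma},\qquad t\ge0 .
\]
Since $A$ is $\W_0$-measurable, $A^{[0]}=\E A$. Hence
\[
A^{[s]}-\E A=(A^{[r]}-A^{[0]})+\sum_{t=r,2r,\dots,s/2}\big(A^{[2t]}-A^{[t]}\big).
\]
We apply the conditional bound of Lemma \ref{lem:bias}(1) to each term, with $n=s$ and $p=p_0$. This gives the almost sure estimate
\[
|\cP^sA^{[s]}-\E A|\le C\sum_{t=r,2r,\dots}t^{d/p_0-\gamma}\le Cr^{-\gamma/2},
\]
with $C$ independent of $r$, $s$ and $\Psi$. Fix $r$ so that the right hand side is at most $\frac14$, and let $s_0=r$. By \eqref{eq:minor},
\[
1\ge\cP^{2s}\Psi\ge\tfrac14c_r-c_r\,|\cP^s(A-A^{[s]})| .
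\]
The last term is controlled by \eqref{eq:bias1}, so we may take $I'=[c_r/4,1]$.
\end{proof}

\begin{proposition}[Mixing of the environment seen from the particle]\label{prop:mixing}
There is $\delta>0$ with the following property. For every $L$-regular $\Phi$ there is a constant $\mathcal L(\Phi)$ such that, for all $n\ge0$, $N\ge1$ and $p<\infty$,
\[
\big\|\E[\Phi(n+N,X_{n+N})\,|\,\F_n]-\mathcal L(\Phi)\big\|_p\le C_pLN^{-\delta}.
\]
\end{proposition}

\begin{proof}
We may assume that $\Phi$ is real, that $L=1$ and that $N$ is large. Let $s$ be the power of two in $(\sqrt N/2,\sqrt N]$, and let $J=\lfloor\log s\rfloor$ and $\bar p=(\log s)^2$. For $0\le j\le J$ set
\[
\Phi_j=\cP^{N-2s(J-j)}\Phi .
\]
These functionals are $\W_0$-measurable, and they are $C$-regular by Lemma \ref{lem:regular}.

We construct intervals $I_j$ by induction, starting with $I_0=[-1,1]$, and write $e_j=\|\dist(\Phi_j,I_j)\|_{\bar p}$. Thus $e_0=0$. Given $I_j$, let $\Psi_j$ be the point of $I_j$ nearest to $\Phi_j^{[s]}$. The distance to an interval is convex, so $\|\Phi_j^{[s]}-\Psi_j\|_{\bar p}\le e_j$. Let $I_{j+1}$ be the interval that Lemma \ref{lem:doeblin} associates with $\Psi_j$ and $I_j$. We have
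\[
\Phi_{j+1}=\cP^{2s}\Psi_j+\cP^{2s}\big(\Phi_j^{[s]}-\Psi_j\big)+\cP^{2s}\big(\Phi_j-\Phi_j^{[s]}\big).
\]
Estimating the three terms by Lemma \ref{lem:doeblin}, Lemma \ref{lem:bias}(1) and \eqref{eq:bias1} respectively, we find
\[
e_{j+1}\le(Cs^d)^{1/\bar p}\,e_j+C\sqrt{\bar p}\,s^{-\gamma/2}.
\]
The factor $(Cs^d)^{J/\bar p}$ is bounded, so $e_J\le C(\log s)^2s^{-\gamma/2}$. Also $|I_J|\le2(1-c)^J\le Cs^{-c}$. Since $\Phi_J=\cP^N\Phi$, and $\bar p\ge p$ for large $N$, there is $\delta_0>0$ such that
\[
\|\cP^N\Phi-\lambda_N\|_p\le C_pN^{-\delta_0},\qquad\text{where }\lambda_N=\E\,\cP^N\Phi .
\]

Now apply \eqref{eq:bias2} to $\cP^N\Phi-\lambda_N$, with $r=N$ and $p\ge2d/\delta_0$. For $\delta=\frac12\min(\delta_0,\gamma)$ we get
\[
\|(\cP^N\Phi)(n,X_n)-\lambda_N\|_p\le C_pN^{-\delta},\qquad\text{uniformly in }n .
\]
Taking expectations gives $|\lambda_{n+N}-\lambda_N|\le CN^{-\delta}$. So $\lambda_N$ converges at this rate to a limit $\mathcal L(\Phi)$, and \eqref{eq:markov} finishes the proof.
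\end{proof}

\begin{corollary}\label{cor:decouple}
There is $\delta\in(0,1)$ such that the following holds. If $|f|\le1$ and $f$ is $\theta$-Lipschitz on $\R^d$, with $0<\theta\le1$, then for all $n,T\ge0$,
\[
\big\|\E[f(X_{n+T}-X_n)\,|\,\F_n]-\E f(X_T)\big\|_p\le C_p\theta^\delta .
\]
\end{corollary}

\begin{proof}
Let $N=\lceil\theta^{-1/2}\rceil$. If $T\le N$, both terms are within $C\theta N$ of $f(0)$, because $V$ is bounded. If $T>N$, replacing $X_n$ by $X_{n+N}$ changes the conditional expectation by at most $C\theta N$. What remains is $\E[\Phi(n+N,X_{n+N})\,|\,\F_n]$, where $\Phi=\bE f(X_{T-N})$ is $C$-regular by Lemma \ref{lem:regular}. By Proposition \ref{prop:mixing}, it is within $C_pN^{-\delta}$ of $\mathcal L(\Phi)$ in $L^p$. The case $n=0$ shows that $\E f(X_T)$ is equally close to $\mathcal L(\Phi)$. It remains to decrease $\delta$.
\end{proof}

From now on $\delta$ is the exponent of Corollary \ref{cor:decouple}.

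\subsection{Moment bounds}

\begin{lemma}\label{lem:moments}
Let $\eta=\delta/8$. There are a vector $v$ and a non-negative definite matrix $\Sigma$ such that $Y_t=X_t-vt$ satisfies, for all $n\ge0$ and $T\ge1$,
\[
\|\E[Y_{n+T}-Y_n\,|\,\F_n]\|_p\le C_pT^{\frac12-\eta},\qquad|\Cov(X_T)-T\Sigma|\le CT^{1-\eta},\qquad\|Y_{n+T}-Y_n\|_p\le C_p\sqrt T .
\]
\end{lemma}

\begin{proof}
Write $m_T=\E X_T$, $\Sigma_T=\Cov(X_T)$ and $\Delta_{n,T}=X_{n+T}-X_n-m_T$. Call $\alpha\in(\frac12,1]$ \emph{good} if $\sup_n\|\Delta_{n,T}\|_p\le C_pT^\alpha$ for every $p$. Since $V$ is bounded, $\alpha=1$ is good.

Suppose that $\alpha$ is good and let $R=T^{\alpha+\delta/8}$. The event $|\Delta_{n,T}|>R$ has probability smaller than any negative power of $T$. Apply Corollary \ref{cor:decouple} to $f(x)=\chi((x-m_T)/R)$, where $\chi$ is bounded, Lipschitz, and equal on the unit ball to a coordinate or to a product of two coordinates. This gives
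\begin{equation}\label{eq:condmom}
\begin{aligned}
\|\E[\Delta_{n,T}|\F_n]\|_p&\le C_pR^{1-\delta}\le C_pT^{\alpha-\delta/4},\\
|\E[\Delta_{n,T}\otimes\Delta_{n,T}]-\Sigma_T|&\le CR^{2-\delta}\le CT^{2\alpha-\delta/4}.
\end{aligned}
\end{equation}
Given $T'$, let $M=\lfloor T'^{\,\delta/4}\rfloor$ and $T=\lfloor T'/M\rfloor$. Cut $[n,n+T']$ into $M$ blocks of length $T$ and a remainder of length less than $M$. Burkholder's inequality and \eqref{eq:condmom} give
\[
\|X_{n+T'}-X_n-Mm_T\|_p\le C_p\big(\sqrt M\,T^\alpha+MT^{\alpha-\delta/4}+M\big)\le C_p\,T'^{\,\alpha}M^{\frac12-\alpha}.
\]
Taking $n=0$ shows that $|m_{T'}-Mm_T|$ obeys the same bound. Hence $\alpha-\frac\delta4(\alpha-\frac12)$ is good. By iteration, every $\alpha\in(\frac12,1]$ is good.

Now use \eqref{eq:condmom} with $\alpha=\frac12+\frac\delta{16}$, and expand the mean and covariance of $\Delta_{0,T}+\Delta_{T,T'}$. We obtain
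\[
|m_{T+T'}-m_T-m_{T'}|\le C(T+T')^{\frac12-\eta},\qquad|\Sigma_{T+T'}-\Sigma_T-\Sigma_{T'}|\le C(T+T')^{1-\eta}.
\]
If a sequence satisfies $|c_{T+T'}-c_T-c_{T'}|\le C(T+T')^\sigma$ with $0<\sigma<1$, then $2^{-j}c_{2^jT}$ converges as $j\to\infty$. The limit is additive in $T$, hence linear, and differs from $c_T$ by $O(T^\sigma)$. This defines $v$ and $\Sigma$ and, with \eqref{eq:condmom}, proves the first two bounds.

For the third bound it suffices, by binary expansion, to take $T=2^J$. For a dyadic subinterval $I$ of $I_0=[n,n+T]$, let $Y_I$ be the increment of $Y$ over $I$. Let $\xi_I$ be its conditional expectation at the left endpoint of $I$, and let $I^-,I^+$ be the two halves of $I$. Then
\[
Y_{I_0}=\xi_{I_0}+\sum_{j=1}^J\sum_{|I|=2^j}(\xi_{I^-}+\xi_{I^+}-\xi_I)+\sum_{|I|=1}(Y_I-\xi_I).
\]
For each $j$, the inner sum consists of $2^{J-j}$ martingale differences of $L^p$ norm at most $C_p2^{j(1/2-\eta)}$. The last sum is of the same form with $j=0$. Burkholder's inequality bounds the total by $C_p\sqrt T\sum_{j\ge0}2^{-j\eta}$.
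\end{proof}

This proves part 2 of Theorem \ref{thmA}.

\subsection{Self-averaging}

Corollary \ref{cor:decouple} controls the influence of the noise before time $0$. We now control the noise after time $0$. The notation $\mu_{n,z}$, $F_n$, $[\,\cdot\,]_z$ and $w$ is that of the Appendix.

\begin{lemma}\label{lem:selfav}
There is $\delta'>0$ such that the following holds. If $|f|\le1$, if $f$ is $\theta$-Lipschitz with $0<\theta\le1$, and if $T\le\theta^{-3}$, then
\[
\|\bE f(X_T)-\E f(X_T)\|_p\le C_p\theta^{\delta'} .
\]
\end{lemma}

\begin{proof}
We may take $f$ real and $T\ge1$. Let $\Phi=\bE f(X_T)$. By Corollary \ref{cor:decouple} it suffices to bound $\Phi-\E[\Phi|\W_0]$. By Proposition \ref{prop:stability} and Lemma \ref{lem:young}, $\Phi$ is Lipschitz in all directions $h\in L^2$, so it has a bounded Malliavin derivative $D\Phi$, see \cite{Bog}. Differentiating the Girsanov density gives
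\[
\langle D\Phi,h\rangle=\sum_{n<T}\bE\Big[F_{n+1}(X_{n+1})\int_n^{n+1}\big(G'(y)\,K*h\big)(t,X_t)\cdot dB_t\Big].
\]
Let $\bar F_n(x)=\E[F_n(x)|\W_n]$, and define a random element $\bar D$ of $L^2(\R^{1+d})$ by the same formula with $\bar F_{n+1}$ in place of $F_{n+1}$.

If $h$ is supported in the time interval $[j,j+1]$, only the terms with $n\ge j$ are present. In the $n$-th term, everything except $F_{n+1}$ is determined by $\W_{n+1}$. Thus $\langle D\Phi,h\rangle$ and $\langle\bar D,h\rangle$ have the same conditional expectation given $\W_{j+1}$. The Clark--Ocone formula \cite{Nua} therefore reads
\[
\Phi-\E[\Phi|\W_0]=\int_0^T\!\!\int\E[\bar D(t,x)|\W_t]\cdot W(dt,dx).
\]
By the Burkholder--Davis--Gundy inequality, Jensen's inequality and \eqref{eq:dualdoob},
\begin{equation}\label{eq:CO}
\|\Phi-\E[\Phi|\W_0]\|_p\le C_p\big\|\,\|\bar D\|_{L^2}\big\|_p .
\end{equation}

Put $\bar w_{n,z}=\mu_{n,z}[\bar F_{n+1}]_z$ for $0\le n<T$. Lemma \ref{lem:response}, H\"older's inequality and Lemma \ref{lem:young} give, for every $\tau\ge1$,
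\begin{equation}\label{eq:Dbar}
\|\bar D\|_{L^2}\le C\tau^{-\gamma}\|\bar w\|_{a',b'}+C\tau\|\bar w\|_{2,b'}.
\end{equation}
Since $a'<2$ and $b'\ge1$, we also have
\begin{equation}\label{eq:interp}
\|\bar w\|_{2,b'}\le\|\bar w\|_{a',b'}^{a'/2}\,\|\bar w\|_{\infty,1}^{1-a'/2}.
\end{equation}
We bound the two norms on the right.

First, $\mu_{n,z}$ is $\W_n$-measurable and $[\,\cdot\,]_z$ is a seminorm, so $\bar w_{n,z}\le\E[w_{n,z}|\W_{n+1}]$. Lemma \ref{lem:interaction} gives the deterministic bound $\|w\|_{a',b'}\le C$. Applying Jensen's inequality and then \eqref{eq:dualdoob} to $\xi_n=\|w_{n,\cdot}\|_{\ell^{b'}}^{a'}$, we find
\[
\big\|\,\|\bar w\|_{a',b'}\big\|_p\le C_p .
\]

Second, $\bar F_{n+1}(x)$ has the law of $\E[f(x+X_{T-n-1})|\W_0]$. By Corollary \ref{cor:decouple}, it is within $C_p\theta^\delta$ in $L^p$ of a deterministic $\theta$-Lipschitz function of $x$. Hence $\|[\bar F_{n+1}]_z\|_p\le C_p\theta^\delta$ for all $n$ and $z$. We have $\sum_z\mu_{n,z}=1$, and $\mu_{n,z}\le Ce^{-|z|/T}$ by \eqref{eq:envelope}. Jensen's inequality now gives
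\[
\E\|\bar w\|_{\infty,1}^p\le\sum_{n<T}\sum_zCe^{-|z|/T}\,\E[\bar F_{n+1}]_z^p\le C_pT^{d+1}\theta^{\delta p}.
\]
As $T\le\theta^{-3}$, the $L^p$ norm of $\|\bar w\|_{\infty,1}$ is at most $C_p\theta^{\delta/2}$ for large $p$.

Let $\sigma=\frac\delta2(1-\frac{a'}2)>0$. By \eqref{eq:Dbar} and \eqref{eq:interp}, the right hand side of \eqref{eq:CO} is at most $C_p(\tau^{-\gamma}+\tau\theta^\sigma)$. Choose $\tau=\lceil\theta^{-\sigma/2}\rceil$.
\end{proof}

\subsection{Concluding the proof}

Let $\varphi_T(\xi)=\E e^{i\xi\cdot Y_T}$. Corollary \ref{cor:decouple} gives $|\varphi_{T+T'}(\xi)-\varphi_T(\xi)\varphi_{T'}(\xi)|\le C|\xi|^\delta$ for $|\xi|\le1$. Consequently, for all $M$ and $T$,
\begin{equation}\label{eq:mult}
|\varphi_{MT}(\xi)-\varphi_T(\xi)^M|\le CM|\xi|^\delta .
\end{equation}

\medskip\noindent\textbf{Step 1, the averaged central limit theorem.}
Fix $\zeta\in\R^d$ and $M\ge1$, and let $S=\lfloor T/M\rfloor$. By \eqref{eq:mult}, and since $Y_T-Y_{MS}$ is bounded in $L^1$,
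\[
\varphi_T(\zeta/\sqrt T)=\varphi_S(\zeta/\sqrt T)^M+o(1)\qquad\text{as }T\to\infty .
\]
Lemma \ref{lem:moments} and Taylor's formula give
\[
\varphi_S(\zeta/\sqrt T)=1-\frac{\zeta\cdot\Sigma\zeta}{2M}+O(|\zeta|^3M^{-3/2})+o(1).
\]
Letting $T\to\infty$ and then $M\to\infty$, we conclude that $\varphi_T(\zeta/\sqrt T)\to e^{-\zeta\cdot\Sigma\zeta/2}$.

\medskip\noindent\textbf{Step 2, non-degeneracy.}
Fix a unit vector $e$ and write $\psi_T(\theta)=\E e^{i\theta e\cdot X_T}$, so that $|\psi_T(\theta)|=|\varphi_T(\theta e)|$. We first claim that
\begin{equation}\label{eq:spread}
\text{for every sufficiently small }\theta>0\text{ there is }T\ge1\text{ with }|\psi_T(\theta)|\le\tfrac12 .
\end{equation}

Suppose instead that $|\psi_T(\theta)|>\frac12$ for all $T$. Take $T$ large and let $F_n(x)=\bE[e^{i\theta e\cdot X_T}|X_n=x]$. The martingale $F_n(X_n)$ is bounded by $1$, so for some $n<T$ we have $\E|F_{n+1}(X_{n+1})-F_n(X_n)|^2\le1/T$. Let $R=1+\pi/\theta$. By the lower bound in \eqref{eq:twosided},
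\[
\int_{|u|\le R}\E|F_{n+1}(X_n+u)-F_n(X_n)|^2\,du\le\frac{C_R}T .
\]
It follows that, in $L^2(\{|u|\le R\})$, the function
\[
\Theta(u)=\E\big[e^{-i\theta e\cdot X_n}F_{n+1}(X_n+u)\big]
\]
is within $(C_R/T)^{1/2}$ of a constant.

On the other hand, let $S=T-n-1$ and $U=\E[e^{i\theta e\cdot X_S}|\W_0]$. Conditioning on $\F_{n+1}$ gives
\[
\Theta(u)=e^{i\theta e\cdot u}\,\E\,U(n+1,X_n+u).
\]
The functional $U(1,u)-\psi_S(\theta)$ is $C$-regular by Lemma \ref{lem:regular}, and its $L^p$ norm is at most $C_p\theta^\delta$ by Corollary \ref{cor:decouple}. Apply \eqref{eq:bias2} to it with $r=\lceil1/\theta\rceil$ and a fixed large $p$. If $\theta$ is small enough, we obtain
\[
|\Theta(u)-e^{i\theta e\cdot u}\psi_S(\theta)|\le\tfrac14,
\]
uniformly in $u$, $n$ and $T$. Therefore $|\Theta(u)-\Theta(u+\pi e/\theta)|\ge\frac12$ for every $u$. For large $T$ this contradicts the previous paragraph, and \eqref{eq:spread} is proved.

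Now suppose that $e\cdot\Sigma e=0$. Then $\Var(e\cdot X_T)\le CT^{1-\eta}$ by Lemma \ref{lem:moments}. Choose an integer $J$ with $(4J^2)^{1-\eta}<J^2$. If $X'$ is an independent copy of $X$ under $\PP$, then $1-|\psi_T(\theta)|^2=\E[1-\cos(\theta e\cdot(X_T-X'_T))]$. Since $1-\cos Jx\le J^2(1-\cos x)$, the bound $|\psi_T(\theta)|\le\frac12$ implies $|\psi_T(\theta/J)|^2\le1-\frac3{4J^2}$. By \eqref{eq:mult}, it then implies
\[
|\psi_{4J^2T}(\theta/J)|\le e^{-3/2}+CJ^2\theta^\delta\le\tfrac12,
\]
provided that $\theta\le\theta_0$, where $\theta_0$ depends on $J$.

Take $\theta_0$ so small that \eqref{eq:spread} also applies, and let $T_0$ be the corresponding time. By induction, $|\psi_{T_j}(\theta_j)|\le\frac12$ for $T_j=(4J^2)^jT_0$ and $\theta_j=J^{-j}\theta_0$. Hence
\[
\tfrac34\le1-|\psi_{T_j}(\theta_j)|^2\le\theta_j^2\Var(e\cdot X_{T_j})\le C\theta_0^2T_0^{1-\eta}\big(J^{-2}(4J^2)^{1-\eta}\big)^j .
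\]
The right hand side tends to $0$ as $j\to\infty$, a contradiction. So $\Sigma$ is positive definite.

\medskip\noindent\textbf{Step 3, almost sure convergence of finite dimensional distributions.}
It suffices to work on $[0,1]$ and along $\epsilon=1/N$. Other time horizons and intermediate values of $\epsilon$ follow by a linear change of time.

Fix rationals $0\le s<t\le1$ and a rational vector $\zeta$. Let $n=\lfloor Ns\rfloor$ and $T=\lfloor Nt\rfloor-n$, and set
\[
\Phi_N=\bE e^{i\zeta\cdot Y_T/\sqrt N}-\varphi_T(\zeta/\sqrt N).
\]
Lemma \ref{lem:selfav} and \eqref{eq:crude} give $\E|\Phi_N(n,X_n)|^p\le C_{p,\zeta}N^{d-p\delta'/2}$, which is summable in $N$ for large $p$. So $\bE|\Phi_N(n,X_n)|\to0$ almost surely. In view of Step 1, for almost every $W$,
\[
\bE\big[e^{i\zeta\cdot(Y_{n+T}-Y_n)/\sqrt N}\,\big|\,X_r,\ r\le n\big]\longrightarrow e^{-(t-s)\,\zeta\cdot\Sigma\zeta/2}\qquad\text{in }L^1(\bP).
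\]
This holds simultaneously for all rational $s$, $t$ and $\zeta$. By successive conditioning, the joint characteristic functions of $X^{1/N}$ at rational times and rational arguments converge to those of the Brownian motion with covariance $\Sigma$. This identifies every limit point.

\medskip\noindent\textbf{Step 4, tightness in the H\"older norms.}
Fix an integer $\ell\ge2$ and a rational $\rho\in(0,\frac12)$. Constants may now depend on $\ell$. Let $\sigma=\delta'/(2\ell+2)$, $R=T^{1/2+\sigma}$ and $\Phi=\bE|Y_T|^\ell$. For large $T$, Lemma \ref{lem:selfav} applies to $f(x)=\min(|x-vT|^\ell R^{-\ell},1)$. By Lemma \ref{lem:moments}, the error made in truncating at $R$ is bounded in every $L^p$. Therefore
\[
\|\Phi-\E\Phi\|_p\le C_p\big(R^{\ell-\delta'}+1\big)\le C_pT^{\ell/2-\sigma},\qquad\E\Phi\le CT^{\ell/2}.
\]
We have $\bE|Y_{n+T}-Y_n|^\ell=\bE\,\Phi(n,X_n)$. So for $n\le N$, \eqref{eq:crude} and Markov's inequality give
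\[
\PP\big(\bE|Y_{n+T}-Y_n|^\ell>(C+1)T^{\ell/2}\big)\le C_pN^dT^{-\sigma p}.
\]
For large $p$ this is summable over $N$, over $n\le N$ and over $T\in[N^\rho,N]$. Almost surely, for all large $N$, we thus have $\bE|Y_{n+T}-Y_n|^\ell\le CT^{\ell/2}$ for all such $n$ and $T$.

Over a real time interval of length $u\le N^\rho+2$ we use instead the bound $C(u+\sqrt u)^\ell$, which holds because $V$ is bounded. Combining the two bounds, almost surely and for all large $N$,
\[
\bE|X^{1/N}_t-X^{1/N}_s|^\ell\le C|t-s|^{\ell(\frac12-\rho)},\qquad s,t\in[0,1].
\]
Kolmogorov's criterion gives tightness in $C^\alpha$ for $\alpha<\frac12-\rho-\frac1\ell$. Since $\rho$ and $\ell$ are arbitrary, Steps 2 and 3 complete the proof of Theorem \ref{thmA}. \qed

\section{Appendix: Stability of the endpoint law beyond Girsanov's theorem}

In this section the drift is deterministic, Borel and bounded by $\mathsf v$. The process solves $dX=V(t,X)\,dt+dB$ with an arbitrary initial law, and constants depend only on $d$ and $\mathsf v$.

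\begin{proposition}\label{prop:stability}
Let $V$ and $V'$ be Borel drifts bounded by $\mathsf v$, and let $X$ and $X'$ be the corresponding diffusions with the same initial law. For every admissible $(a,b)$, every integer $T\ge0$ and every bounded measurable $f$,
\[
|\bE f(X_T)-\bE f(X'_T)|\le C\,\|f\|_\infty\,\|(\one_{0\le t<T}(V-V'))^*\|_{a,b}.
\]
\end{proposition}

By \eqref{eq:twosided}, there are $\Lambda'$ and $c_0\in(0,1)$ with the following property. If $\nu_z$ denotes the probability density proportional to $\exp(-\frac12|x'-z|^2-\Lambda'|x'-z|)$, then for all $n$ and all $x\in Q_z$,
\begin{equation}\label{eq:nu}
c_0\,\nu_z(x')\le q(n,x;n+1,x')\le Ce^{2\Lambda'|x'-z|}\,\nu_z(x').
\end{equation}
For a bounded function $\phi$ define the seminorm
\[
[\phi]_z=\|\phi-\nu_z(\phi)\|_{L^{3/2}(\nu_z)}.
\]
Fix $T$ and a real function $f$ with $|f|\le1$, and put
\[
F_n(x)=\bE[f(X_T)|X_n=x],\qquad\mu_{n,z}=\bP(X_n\in Q_z),\qquad w_{n,z}=\mu_{n,z}[F_{n+1}]_z\,\one_{0\le n<T}.
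\]
The weight $w_{n,z}$ measures how much the cell $Q_{n,z}$ matters for the value of $\bE f(X_T)$. The next lemma is the heart of the paper.

\begin{lemma}[Interaction estimate]\label{lem:interaction}
For every admissible pair $(a,b)$ we have $\|w\|_{a',b'}\le C$.
\end{lemma}

\begin{proof}
Let $o_{n,z}$ and $\sigma_{n,z}$ be the norms of $F_{n+1}-\nu_z(F_{n+1})$ in $L^1(\nu_z)$ and in $L^2(\nu_z)$. All sums run over $0\le n<T$ and $z\in\Z^d$.

\emph{One copy.} The martingale $M_n=F_n(X_n)$ is bounded by $1$. By \eqref{eq:nu}, the conditional variance of its next increment is at least $c_0\sigma_{n,z}^2$ when $X_n\in Q_z$. Hence
\begin{equation}\label{eq:energy}
c_0\sum\mu_{n,z}\,\sigma_{n,z}^2\le1 .
\end{equation}

\emph{Two copies.} By \eqref{eq:nu}, the chain $(X_n)$ can be generated as follows. At time $n+\frac12$ we toss an independent coin with success probability $c_0$. If $X_n\in Q_z$ and the toss succeeds, we draw $X_{n+1}$ from $\nu_z$. Otherwise we draw it from the density $(q-c_0\nu_z)/(1-c_0)$. Let $M_{n+1/2}$ be the conditional expectation of $M_{n+1}$ given $X_n$ and the toss. Then $M$ is a martingale indexed by the half-integers, and $M_{n+1/2}=\nu_z(F_{n+1})$ after a success in $Q_z$.

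Let $(\tilde X,\tilde M)$ be an independent copy. The process $|M-\tilde M|$ is a submartingale bounded by $2$. Consider the event that $X_n$ and $\tilde X_n$ both lie in $Q_z$ and that both tosses succeed. It has probability $c_0^2\mu_{n,z}^2$, and these events are disjoint for different $z$. On this event $M_{n+1/2}=\tilde M_{n+1/2}$. So the conditional expected increase of $|M-\tilde M|$ over the next half step equals
\[
\iint|F_{n+1}(x)-F_{n+1}(x')|\,\nu_z(x)\nu_z(x')\,dx\,dx'\ge o_{n,z}.
\]
All other conditional expected increments are non-negative. Therefore
\begin{equation}\label{eq:interaction}
c_0^2\sum\mu_{n,z}^2\,o_{n,z}\le2 .
\end{equation}

\emph{Interpolation.} The Cauchy--Schwarz inequality gives $[F_{n+1}]_z^{3/2}\le o_{n,z}^{1/2}\sigma_{n,z}$. Using it once more, together with \eqref{eq:energy} and \eqref{eq:interaction},
\[
\sum w_{n,z}^{3/2}\le\sum\big(\mu_{n,z}^2o_{n,z}\big)^{1/2}\big(\mu_{n,z}\sigma_{n,z}^2\big)^{1/2}\le C .
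\]
This is the claim for $a=b=3$. Since $\sum_z\mu_{n,z}=1$ and $[F_{n+1}]_z\le\sigma_{n,z}$, we also have $\|w\|_{2,1}^2\le\sum\mu_{n,z}\sigma_{n,z}^2\le C$. For admissible $(a,b)$ and $\lambda=3/b\in(0,1]$, H\"older's inequality gives
\[
\|w\|_{a',b'}\le\|w\|_{3/2,3/2}^{\lambda}\,\|w\|_{2,1}^{1-\lambda}\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:response}
Let $\phi:\R^d\to\R$ and $g:\R\times\R^d\to\R^d$ be bounded and measurable, and set $\tilde g_{n,z}=\sum_{z'}e^{-|z-z'|}g^*_{n,z'}$. Then
\[
\Big|\bE\Big[\phi(X_{n+1})\int_n^{n+1}g(t,X_t)\cdot dB_t\Big]\Big|\le C\sum_z\mu_{n,z}\,[\phi]_z\,\tilde g_{n,z}.
\]
Moreover, $\|\tilde g\|_{a,b}\le C\|g^*\|_{a,b}$ for all $a,b\ge1$.
\end{lemma}

\begin{proof}
Condition on $X_n=x\in Q_z$, and let $Z$ denote the stochastic integral. Since $Z$ is centred, we may replace $\phi$ by $\phi_0=\phi-\nu_z(\phi)$. We then apply H\"older's inequality with exponents $\frac43$ and $4$.

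The weight $e^{2\Lambda'|x'-z|}$ has moments of all orders under $\nu_z$. So \eqref{eq:nu} and a further use of H\"older's inequality give $\|\phi_0(X_{n+1})\|_{L^{4/3}}\le C[\phi]_z$.

The probability that $X$ visits $Q_{z'}$ during $[n,n+1]$ is at most $Ce^{-4|z-z'|}$. Along the path, $|g|$ is bounded for almost every time by the sum of $g^*_{n,z'}$ over the visited cells. The Burkholder--Davis--Gundy and Minkowski inequalities therefore give $\|Z\|_{L^4}\le C\tilde g_{n,z}$. Integrating over $x$ proves the first claim. The second is Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stability}]
We may assume that $f$ is real and that $|f|\le1$. Let $g=\one_{0\le t<T}(V'-V)$. For $u\in[0,1]$ let $\bE^u$ refer to the drift $V+ug$, which is again bounded by $\mathsf v$. Let $F^u_n$ and $w^u$ be the corresponding quantities defined above. Differentiating the Girsanov density and using the Markov property,
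\[
\frac d{du}\bE^uf(X_T)=\sum_{n<T}\bE^u\Big[F^u_{n+1}(X_{n+1})\int_n^{n+1}g(t,X_t)\cdot dB_t\Big].
\]
By Lemmas \ref{lem:response} and \ref{lem:interaction}, the right hand side is bounded in absolute value by
\[
C\|w^u\|_{a',b'}\|\tilde g\|_{a,b}\le C\|g^*\|_{a,b}.
\]
Integrating over $u$ finishes the proof.
\end{proof}

\begin{remark}
The relation between $a$ and $b$ cannot be improved when $d=1$. Take $V=0$, and let $V'$ equal $T^{-1/2}$ on $[0,T)\times[-\sqrt T,\sqrt T]$ and vanish elsewhere. By Brownian scaling, the total variation distance between the laws of $X_T$ and $X'_T$ is a positive constant. The norm $\|(V')^*\|_{a,b}$ is of order $T^{\frac1a+\frac1{2b}-\frac12}$, which tends to zero if $\frac2a+\frac1b<1$.
\end{remark}

\end{document}
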